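# Bilaplacian with a sign-changing coefficient: a short proof of the Fredholm property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be a real function on a bounded open set $\Omega\subset\mathbb R^d$, with $\sigma,\sigma^{-1}\in \mathrm L^\infty(\Omega)$. A theorem of L. Chesnel states that $\Delta(\sigma\Delta\cdot):\mathrm H^2_0(\Omega)\to \mathrm H^{-2}(\Omega)$ is Fredholm of index zero if $\sigma$ keeps one sign near $\partial\Omega$. We derive this theorem in a few lines from the mean value formula and dominated convergence. No parametrix, cut-off function, auxiliary boundary value problem or compact embedding is needed. The same formula gives an explicit bound for the dimension of the kernel, and it covers some coefficients which change sign in every neighbourhood of the boundary.

## 1 Introduction

A penetrable inclusion may be invisible to some incident waves, and several reconstruction methods in inverse scattering can fail at the frequencies where this occurs. Such frequencies belong to the spectrum of the Interior Transmission Eigenvalue Problem (see the survey [6]). For an inclusion $\Omega$ of real index $n\in\mathrm L^\infty(\Omega)$, this problem asks for the wave numbers $k$ such that the system

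$$\Delta u+k^2n^2u=0\ \text{ in }\Omega,\qquad \Delta w+k^2w=0\ \text{ in }\Omega,\qquad u-w\in \mathrm H^2_0(\Omega)$$

has a non zero solution in $\mathrm L^2(\Omega)\times\mathrm L^2(\Omega)$. When $\sigma:=(n^2-1)^{-1}$ is bounded, one can eliminate $w$ as in [12]. The difference $v=u-w$ then solves

$$(\Delta+k^2)\big(\sigma(\Delta v+k^2n^2v)\big)=0. \tag{1}$$

We are concerned with the principal part of (1), which is not coercive if $\sigma$ changes sign.

Throughout, $\Omega$ is a bounded open subset of $\mathbb R^d$, $d\ge1$. No regularity of $\partial\Omega$ is required. For $E\subset\Omega$ measurable, $(\cdot,\cdot)_E$ and $\|\cdot\|_E$ stand for the inner product and the norm of $\mathrm L^2(E)$. We write $\rho(x):=\operatorname{dist}(x,\partial\Omega)$, and $D(x,r)$ is the open ball of centre $x$ and radius $r$, whose volume is $\omega_dr^d$. The closure $\mathrm H^2_0(\Omega)$ of $\mathscr C_0^\infty(\Omega)$ in $\mathrm H^2(\Omega)$ is a Hilbert space for $(v,v')_{\mathrm H^2_0(\Omega)}:=(\Delta v,\Delta v')_\Omega$.

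The coefficient $\sigma\in\mathrm L^\infty(\Omega)$ is always real valued, with $|\sigma|\ge c$ a.e. for some constant $c>0$. We put $\Omega_\pm:=\{\pm\sigma>0\}$. The Riesz isomorphism identifies $\Delta(\sigma\Delta\cdot):\mathrm H^2_0(\Omega)\to\mathrm H^{-2}(\Omega)$ with the bounded selfadjoint operator $B$ of $\mathrm H^2_0(\Omega)$ given by

$$(\Delta Bv,\Delta v')_\Omega=(\sigma\Delta v,\Delta v')_\Omega,\qquad\forall v,v'\in\mathrm H^2_0(\Omega). \tag{2}$$

The main result of Chesnel [7, Theorem 3.1] is that $B$ is Fredholm of index zero when $\sigma$ has one sign near $\partial\Omega$. By contrast, the Fredholm property of $\operatorname{div}(\sigma\nabla\cdot)$ depends on the interior interfaces and on the values of $\sigma$ along them [2]. The proof in [7] constructs a parametrix by gluing $v$, with a cut-off function, to the solution of an auxiliary Dirichlet problem. It uses the interior $\mathrm H^2$ estimate for that problem, the Lax–Milgram theorem for the main term, and Rellich's theorem for the commutator terms.

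Other approaches keep the system of two equations. Sylvester [13] inverts it for large imaginary $k$ by means of localized energy estimates, and Kirsch [9] gives a more elementary version based on inf-sup conditions. These two works also yield the discreteness of the transmission eigenvalues, which we do not address. They are the proofs to which the recent survey [6] refers; see also the monograph [5]. Cossonnière and Haddar [8] obtain Fredholm properties from surface integral equations.

Our proof rests on the observation that the definition (2) itself says that *$\sigma\Delta v-\Delta Bv$ is harmonic*. The mean value formula then prevents a singular sequence of $B$ from keeping any energy in $\Omega_-$, and elsewhere the energy is positive. The principle that a field solving a homogeneous equation is compact away from the boundary is not new in this subject. It appears, together with weakly convergent sequences, in [13, Section 2], which is the closest earlier argument we know. For harmonic functions it is classical [1, Chapter 8]. What we add is its direct application to (2), which removes the constructions listed above.

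Section 2 contains the proof, followed by a bound for $\dim\ker B$. In Section 3, we let $\Omega_-$ reach the boundary. Higher powers of the Laplacian are treated in the appendix. The proof of Chesnel's theorem is entirely contained in §2.1. We use the following terminology.

**Definition 1.1.** *A bounded operator $L$ of a Hilbert space $\mathrm X$ is Fredholm of index zero if its range is closed and if $\ker L$ and $\mathrm X/\operatorname{range}L$ have the same finite dimension.*

## 2 Bilaplacian with a coefficient of constant sign near the boundary

### 2.1 Fredholm property

Since $|\sigma|\ge c$, the hypothesis of [7] can be written as follows.

$(\mathscr H_\sigma)$ There is a compact set $K\subset\Omega$ such that $\sigma>0$ a.e. in $\Omega\setminus K$, or $\sigma<0$ a.e. in $\Omega\setminus K$.

**Theorem 2.1** (Chesnel). *Under $(\mathscr H_\sigma)$, the operator $B$ defined in (2) is Fredholm of index zero.*

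*Proof.* Replacing $\sigma$ by $-\sigma$ if necessary, we can find $r>0$ such that $\rho\ge r$ a.e. in $\Omega_-$. Suppose that the conclusion fails. Then there is an orthonormal sequence $(v_j)$ in $\mathrm H^2_0(\Omega)$ such that $Bv_j\to0$ (Lemma 2.1 below). Set

$$h_j:=\sigma\Delta v_j-\Delta Bv_j .$$

By (2), we have $\Delta h_j=0$ in the sense of distributions, so that (Lemma 2.2 below)

$$h_j(x)=\frac1{\omega_dr^d}\int_{D(x,r)}h_j\qquad\text{for a.e. }x\in\Omega_-. \tag{3}$$

The sequence $(v_j)$ is bounded and tends weakly to zero, hence the same holds for $(h_j)$ in $\mathrm L^2(\Omega)$. The right hand side of (3) therefore tends to zero for each $x$, and by the Cauchy–Schwarz inequality it is bounded uniformly in $x$ and $j$. Dominated convergence gives $\|h_j\|_{\Omega_-}\to0$. As $\|\Delta Bv_j\|_\Omega\to0$, it follows that $\|\sigma\Delta v_j\|_{\Omega_-}\to0$. Since $\|\Delta v_j\|_\Omega=1$, we obtain

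$$0<c\le\int_\Omega|\sigma|\,|\Delta v_j|^2=(Bv_j,v_j)_{\mathrm H^2_0(\Omega)}-2\,(\sigma\Delta v_j,\Delta v_j)_{\Omega_-}\longrightarrow0,$$

a contradiction. □

The two lemmas are textbook facts in which $\sigma$ plays no part. The first is one implication of Weyl's criterion (see [10, Section VII.3]), and the second is the mean value formula. We include their proofs so that the argument is complete.

**Lemma 2.1.** *If a bounded selfadjoint operator $L$ of a Hilbert space is not Fredholm of index zero, then there is an orthonormal sequence $(v_j)$ such that $Lv_j\to0$.*

*Proof.* Given $v_1,\dots,v_{j-1}$, let $\mathrm Y$ be their orthogonal complement. Suppose that $\|Lv\|\ge\|v\|/j$ on $\mathrm Y$. Then $\dim\ker L<j$ and $L(\mathrm Y)$ is closed. Hence $\operatorname{range}L=L(\mathrm Y)+\operatorname{span}(Lv_1,\dots,Lv_{j-1})$ is closed, and it equals $(\ker L)^\perp$ by selfadjointness. This makes $L$ Fredholm of index zero, which is excluded. So $\mathrm Y$ contains a unit vector $v_j$ with $\|Lv_j\|<1/j$. □

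**Lemma 2.2.** *Let $h\in\mathrm L^2(\Omega)$ satisfy $\Delta h=0$ in the sense of distributions. Then, for a.e. $x\in\Omega$ and all $r\in(0;\rho(x)]$, the mean of $h$ over $D(x,r)$ equals $h(x)$.*

*Proof.* Extend $h$ by zero and mollify it at scale $\varepsilon$. The resulting function $h_\varepsilon$ is smooth, and harmonic in $\{x\in\Omega\,|\,\rho(x)>\varepsilon\}$. By Gauss's mean value theorem, $h_\varepsilon(x)$ is the mean of $h_\varepsilon$ over $D(x,r)$ when $r+\varepsilon<\rho(x)$. Along a sequence $\varepsilon\to0$, we have $h_\varepsilon\to h$ in $\mathrm L^2(\Omega)$ and a.e. This proves the claim for $r<\rho(x)$. The case $r=\rho(x)$ follows by continuity in $r$. □

As in [7], the theorem carries over to the transmission problem.

**Corollary 2.1.** *Assume that $\sigma=(n^2-1)^{-1}$ satisfies $(\mathscr H_\sigma)$. For every $k\in\mathbb C$, the operator from $\mathrm H^2_0(\Omega)$ to $\mathrm H^{-2}(\Omega)$ defined by the left hand side of (1) is Fredholm of index zero.*

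*Proof.* Each term of (1) other than $\Delta(\sigma\Delta v)$ factors through one of the compact embeddings $\mathrm H^2_0(\Omega)\subset\mathrm L^2(\Omega)\subset\mathrm H^{-2}(\Omega)$. Compact perturbations preserve the Fredholm property and the index. □

**Remark 2.1.** *The proof shows where the analogy with $\operatorname{div}(\sigma\nabla\cdot)$ ends. For that operator, the counterpart of $h_j$ is a vector field which is only divergence free. When $d\ge2$, such fields can tend weakly to zero without tending to zero in $\mathrm L^2_{\rm loc}$.*

### 2.2 Study of the kernel

One-dimensional examples in [7, §3.1.2] show that $B$ need not be injective. The mean value formula controls the size of its kernel in terms of

$$\mu(\Omega_-):=\int_{\Omega_-}\frac{dx}{\omega_d\,\rho(x)^d}.$$

This quantity is finite when $\sigma$ is positive near $\partial\Omega$. Weights of this type are standard in the theory of harmonic Toeplitz operators (see [3, 4]). The use of Bessel's inequality to bound a dimension is also classical (compare [11, Theorem 5.2]).

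**Proposition 2.1.** *Let $a,b>0$ be such that $\sigma\le a$ a.e. in $\Omega_+$ and $\sigma\le-b$ a.e. in $\Omega_-$. Then*

$$\dim\ker B\le(1+a/b)\,\mu(\Omega_-). \tag{4}$$

*In particular, under $(\mathscr H_\sigma)$, $B$ is an isomorphism if the right hand side is less than one.*

*Proof.* The map $v\mapsto\sigma\Delta v$ sends $\ker B$ bijectively onto a subspace $\mathrm V$ of $\mathrm L^2(\Omega)$, made of harmonic functions by (2). For $h=\sigma\Delta v\in\mathrm V$, we have

$$0=(Bv,v)_{\mathrm H^2_0(\Omega)}=\int_\Omega\sigma^{-1}|h|^2\ge a^{-1}\|h\|_{\Omega_+}^2-b^{-1}\|h\|^2_{\Omega_-},$$

whence $\|h\|_\Omega^2\le(1+a/b)\|h\|^2_{\Omega_-}$.

Let $h_1,\dots,h_N\in\mathrm V$ be orthonormal in $\mathrm L^2(\Omega)$. Call $e_x$ the indicator function of $D(x,\rho(x))$ divided by the volume of this ball. By Lemma 2.2 and Bessel's inequality,

$$\sum_{j=1}^N|h_j(x)|^2=\sum_{j=1}^N|(h_j,e_x)_\Omega|^2\le\|e_x\|_\Omega^2=\frac1{\omega_d\,\rho(x)^d}\qquad\text{for a.e. }x\in\Omega .$$

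Integration over $\Omega_-$ yields $N\le(1+a/b)\sum_j\|h_j\|^2_{\Omega_-}\le(1+a/b)\,\mu(\Omega_-)$. The last assertion follows from Theorem 2.1. □

⋄ EXAMPLE. We test (4) on a configuration taken from [7, §3.1.2]. Let $\Omega=(-1;1)$ and $0<\delta<1$. Take $\sigma=-\delta/(1-\delta)$ in $(-\delta;\delta)$ and $\sigma=1$ elsewhere. Then $\sigma^{-1}$ is orthogonal to the affine functions, so $v(x):=\int_{-1}^x(x-t)\,\sigma(t)^{-1}dt$ lies in $\mathrm H^2_0(\Omega)$. Since $\sigma v''=1$, it is a non zero element of $\ker B$. The right hand side of (4) equals $-\delta^{-1}\ln(1-\delta)$, which tends to $1$ as $\delta\to0$. Thus, for $d=1$, (4) becomes false if its right hand side is multiplied by any constant smaller than one.

## 3 Fredholm property can persist when $\Omega_-$ reaches the boundary

Condition $(\mathscr H_\sigma)$ served only to dominate the sequence $(h_j)$ on $\Omega_-$. It can therefore be weakened.

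**Proposition 3.1.** *If $\mu(\Omega_-)<\infty$, then $B$ is Fredholm of index zero.*

*Proof.* Repeat the proof of Theorem 2.1 with $r=\rho(x)$ in (3). As before, $h_j(x)\to0$ a.e. Moreover, $|h_j(x)|^2\le\sup_i\|h_i\|_\Omega^2/(\omega_d\,\rho(x)^d)$, and this majorant is integrable on $\Omega_-$. So $\|h_j\|_{\Omega_-}\to0$, and the rest of the proof is unchanged. □

⋄ EXAMPLE. Let $\Omega=(-1;1)\times(0;1)$, and let $\Omega_-$ be the cusp $\{|x_1|<x_2^\gamma,\ 0<x_2<1/2\}$, with $\gamma>1$. Condition $(\mathscr H_\sigma)$ fails. However, $\rho(x)=x_2$ in $\Omega_-$, so

$$\mu(\Omega_-)=\frac2\pi\int_0^{1/2}t^{\gamma-2}\,dt<\infty .$$

Hence $B$ is Fredholm of index zero whatever the contrast. If $\Omega_-$ contains a sector with vertex on $\partial\Omega$, then $\mu(\Omega_-)=\infty$. For such geometries the Fredholm property can indeed fail [7, Proposition 3.1].

## 4 Appendix: higher powers of the Laplacian

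Remark 3.1 of [7] announces the following extension, which our argument also gives.

**Proposition 4.1.** *Under $(\mathscr H_\sigma)$, the operator $\Delta^m(\sigma\Delta^m\cdot):\mathrm H^{2m}_0(\Omega)\to\mathrm H^{-2m}(\Omega)$ is Fredholm of index zero for every integer $m\ge1$.*

*Proof.* Equip $\mathrm H^{2m}_0(\Omega)$ with the inner product $(\Delta^mv,\Delta^mv')_\Omega$. It is equivalent to the usual one by Plancherel's theorem and Poincaré's inequality. Replace $\Delta$ by $\Delta^m$ in (2) and in the proof of Theorem 2.1. Now $\Delta^mh_j=0$, and only (3) needs a substitute.

For $h$ smooth, let $S_h(t)$ and $M_h(t)$ be its means over $\partial D(x,t)$ and $D(x,t)$. The divergence theorem and polar coordinates give

$$t^{d-1}S_h'(t)=\int_0^ts^{d-1}S_{\Delta h}(s)\,ds,\qquad M_h(t)=\frac d{t^d}\int_0^ts^{d-1}S_h(s)\,ds .$$

By induction on $m$, if $\Delta^mh=0$, then $S_h$ and $M_h$ are polynomials in $t^2$ of degree less than $m$, with constant term $h(x)$. Lagrange interpolation yields

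$$h(x)=\sum_{\ell=1}^m a_\ell\,M_h(\ell r/m),\qquad a_\ell:=\prod_{1\le i\le m,\ i\ne\ell}\frac{i^2}{i^2-\ell^2}. \tag{5}$$

Mollifying as in Lemma 2.2, we extend (5) to all $h\in\mathrm L^2(\Omega)$ with $\Delta^mh=0$, for a.e. $x\in\Omega$ and $0<r\le\rho(x)$. For $h=h_j$, each of the $m$ means in (5) is uniformly bounded on $\Omega_-$ and tends to zero pointwise. We conclude as in Theorem 2.1. □
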